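\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Cl}{\textnormal{Cluster}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\sall}{\hat\sigma_{\textnormal{all}}}
\newcommand{\indsim}{\stackrel{\textnormal{ind}}{\sim}}

\title{Selective inference for clustering with unknown covariance,\\ at no asymptotic cost in power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test for a difference between two estimated clusters must account for the fact that the clusters were found in the same data. For Gaussian data with known covariance, \citet{gao} give an exact test of the hypothesis that the two clusters have the same average mean. \citet{yb} allow an unknown variance, and \citet{cg} an unknown covariance matrix, but both restrict the null to the case where all points in the two clusters share one mean. We construct a truncated F test that needs no knowledge of the covariance and is valid in finite samples under the original null, for every clustering algorithm. With two clusters, its p-value is exactly uniform under the restricted null. For k-means and single linkage clustering, applied to data from any fixed finite Gaussian mixture, the ratio of this p-value to the p-value computed with the true covariance tends to one. In the same setting, with two clusters, the p-value of \citet{yb} is equivalent to one computed with an inflated variance. We also show that no valid test can match the known-covariance test for all clustering algorithms.
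\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering algorithm returns groups whether or not the population has any, and a classical two-sample test will usually declare these groups different. Selective inference corrects for this by computing the p-value conditionally on the output of the algorithm \citep{fst}.

Suppose that we observe
\begin{equation}\label{eqn:model}
X_i\indsim\mathcal{N}(\mu_i,\Sigma),\qquad i\in[n]=\{1,\dots,n\},
\end{equation}
with unknown means $\mu_i\in\R^q$ and $\Sigma\succ0$, and that an algorithm divides $[n]$ into clusters $C_1,\dots,C_K$. For two of these clusters, \citet{gao} test
\[
H_0:\ \frac1{|C_k|}\sum_{i\in C_k}\mu_i=\frac1{|C_{k'}|}\sum_{i\in C_{k'}}\mu_i .
\]
Their p-value is exact when $\Sigma$ is known. They compute it for hierarchical clustering, and \citet{cw} do so for k-means. When $\Sigma$ is unknown, substituting an overestimate gives asymptotic Type I error control at a cost in power \citep{gao,gd}.

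Finite-sample guarantees have been obtained for the smaller null
\[
H_0':\ \mu_i=\mu_{i'}\ \textnormal{ for all }i,i'\in C_k\cup C_{k'}.
\]
\citet{yb} give an exact test of $H_0'$ when $\Sigma=\sigma^2\Id_q$ with $\sigma$ unknown, and \citet{yh} extend it to several pairs of clusters. The closest work to ours is that of \citet{cg}, who give exact tests of $H_0'$ for an arbitrary unknown $\Sigma$. The reason for passing to $H_0'$ is that, under $H_0$, the spread within a cluster reflects differences in means as well as noise. \citet{yb} also regard some loss of power as an unavoidable consequence of not knowing the variance.

In this work we show that the null need not be restricted, and that for k-means and single linkage the loss of power vanishes as $n\to\infty$. We give one p-value, computed without knowledge of $\Sigma$, with the following properties.
\begin{itemize}
\item It is valid under $H_0$, conditionally on the clustering, for all means, all $\Sigma$, and every algorithm.
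\item It is exactly uniform under $H_0'$ when $K=2$. A variant is exactly uniform for every $K$.
\item For k-means and single linkage, it is asymptotically equal to the p-value that uses the true $\Sigma$. The true groups may overlap, and their number need not be $K$. For k-means, the means may even vary continuously over a compact set.
\end{itemize}

Section~\ref{sec:background} reviews the existing tests. Section~\ref{sec:method} presents the new method and the main results. Section~\ref{sec:compare} compares it with the test of \citet{yb} and considers other algorithms, and Section~\ref{sec:discussion} discusses limitations and open questions. All proofs are in the Appendix.

\section{Background}\label{sec:background}

Let $X,\mu\in\R^{n\times q}$ have rows $X_i$ and $\mu_i$. We write $\Cl(\cdot)$ for a measurable map with finitely many values. Its output specifies the partition and the two clusters to be compared, and may record more, such as the intermediate assignments of k-means. Any randomness internal to the algorithm is independent of $X$ and is held fixed when the algorithm is rerun. If the algorithm fails, for instance by producing an empty cluster, no test is performed.

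\subsection{The known covariance case}

Let $v$ be the unit vector in the direction of $\mathbf{1}_{C_k}/|C_k|-\mathbf{1}_{C_{k'}}/|C_{k'}|$, and define
\[
B=\|X^\top v\|_2^2,\qquad e=\frac{X^\top v}{\sqrt B},\qquad X^\circ=(\Id_n-vv^\top)X .
\]
Thus $B$ is the between-cluster sum of squares and $e$ is the direction of the difference in sample means. The data set $x(t)=X^\circ+\sqrt t\,ve^\top$ is obtained by sliding the two clusters along $e$ until $B$ equals $t$. Let
\[
\cS=\{t>0:\Cl(x(t))=\Cl(X)\}
\]
and
\begin{equation}\label{eqn:oracle}
P_\Sigma=\frac{\int_{\cS\cap[B,\infty)}t^{q/2-1}\exp(-\omega t/2)\,dt}{\int_{\cS}t^{q/2-1}\exp(-\omega t/2)\,dt},\qquad \omega=e^\top\Sigma^{-1}e .
\end{equation}

\begin{theorem}[{\citet[Theorem 1]{gao}, applied to $X\Sigma^{-1/2}$}]
Under~\eqref{eqn:model} and $H_0$, the p-value $P_\Sigma$ is uniformly distributed conditionally on $\Cl(X)$.
\end{theorem}

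We call $P_\Sigma$ the \emph{oracle} p-value.

\subsection{The unknown variance case}

Let $m=|C_k|+|C_{k'}|\geq3$, and let $W'$ be the sum of squared distances from the points of $C_k\cup C_{k'}$ to their own cluster's sample mean. \citet{yb} use the statistic $(m-2)B/W'$. They vary it by rescaling the between-cluster and within-cluster parts of the data with $B+W'$ held fixed. Their p-value $P'$ is the upper tail probability of the $\textnormal{F}_{q,(m-2)q}$ distribution, truncated to the values that reproduce $\Cl(X)$.

\begin{theorem}[{\citet[Theorem 2]{yb}}]\label{thm:yb}
Under~\eqref{eqn:model} with $\Sigma=\sigma^2\Id_q$, and under $H_0'$, the p-value $P'$ is uniformly distributed conditionally on $\Cl(X)$.
\end{theorem}

\subsection{Challenges in matching the oracle}

The within-cluster spread is a biased measure of the noise in two ways. Clustering makes it too small, and unequal means within a cluster make it too large. Conditioning on sufficient statistics does not help under $H_0$: with the means and the variance both unknown, these statistics determine $B$, and nothing is left to test \citep{fst}. Nor does an estimate of $\Sigma$ that is accurate with high probability give conditional validity, since the event on which we condition may have exponentially small probability.

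We therefore look for a small set of residuals whose means are nearly zero and whose values have no effect on the clustering.

\section{Proposed method}\label{sec:method}

\subsection{Estimating $\Sigma$ from extreme pairs}

Fix an integer $L\geq q$. Independently of everything else, split $[n]$ uniformly at random into $\lfloor n/2\rfloor$ disjoint pairs, and draw a direction $\xi$ uniformly from the unit sphere of $\R^q$. Call a pair $\{i,j\}$ \emph{eligible} if $i$ and $j$ belong to the same cluster, and give it the score $\xi^\top(X_i^\circ+X_j^\circ)/2$. Let $\cQ$ consist of the $L$ eligible pairs with the highest scores, with ties broken in a fixed order. Define
\[
\hat\Sigma=\frac1{2L}\sum_{\{i,j\}\in\cQ}(X_i-X_j)(X_i-X_j)^\top=\frac1LX^\top\Pi X,
\]
where $\Pi$ is the projection onto the span of the $L$ within-pair contrasts. Eligibility ensures that $\Pi v=0$.

The midpoint of two Gaussian observations with the same covariance is independent of their difference, so choosing pairs by their midpoints does not bias the differences. If the midpoint is far out in direction $\xi$, both points are likely to come from the true group that is outermost in that direction. Finally, as we will prove, k-means and single linkage are insensitive to how the two points are placed around such a midpoint.

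Estimating a variance from differences of observations with similar means is a classical idea \citep{rice}. The identification of the noise variance from the tails of a Gaussian mixture is studied by \citet{matias}.

\subsection{Decomposition of $X$}

Define
\[
\hat\omega=e^\top\hat\Sigma^{-1}e,\qquad W=\frac L{\hat\omega},\qquad u=\frac{\sqrt W}{L}\,\Pi X\hat\Sigma^{-1}e .
\]
Then $u$ is a unit vector orthogonal to $v$, and $X^\top u=\sqrt W\,e$. Hence
\begin{equation}\label{eqn:decomp}
X=\big(\sqrt B\,v+\sqrt W\,u\big)e^\top+Z,\qquad Z=(\Id_n-vv^\top-uu^\top)X .
\end{equation}
Here $W$ is the residual sum of squares when the $e$-coordinate of $\Pi X$ is regressed on its other $q-1$ coordinates. It has $d=L-q+1$ degrees of freedom.

\subsection{The test statistic}

Our statistic is $(B/q)/(W/d)$, which is Hotelling's statistic, on the F scale, with covariance estimate $\hat\Sigma$. For $0<t<B+W$ let
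\[
x_\pm(t)=\big(\sqrt t\,v\pm\sqrt{B+W-t}\,u\big)e^\top+Z,
\]
so that $x_+(B)=X$. The truncation set requires both signs to reproduce the clustering:
\[
\cS^*=\{t\in(0,B+W):\Cl(x_+(t))=\Cl(x_-(t))=\Cl(X)\}.
\]
If $B\in\cS^*$, we set
\begin{equation}\label{eqn:ours}
P^*=\frac{\int_{\cS^*\cap[B,\infty)}t^{q/2-1}(B+W-t)^{d/2-1}\,dt}{\int_{\cS^*}t^{q/2-1}(B+W-t)^{d/2-1}\,dt}.
\end{equation}
This is the upper tail probability of a truncated $\textnormal{F}_{q,d}$ distribution. If $B\notin\cS^*$, or if fewer than $L$ pairs are eligible, we let $P^*$ be an independent uniform random variable. (Reporting $1$ in these cases preserves every result below except exact uniformity.)

Truncated F tests are used by \citet{lt} and \citet{yb}, and the idea of varying only the angle that determines Hotelling's statistic is from \citet{cg}. Our construction differs in the choice of $\Pi$ and in the use of both signs.

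\subsection{Main results}

The first result holds in finite samples and for any algorithm.

\begin{theorem}\label{thm:valid}
Let $X$ follow~\eqref{eqn:model}, with $\mu$ and $\Sigma\succ0$ arbitrary. Condition on the pairing and on $\xi$. Under $H_0$,
\[
\PP{P^*\leq\alpha\mid\Cl(X),\cQ}\leq\alpha\quad\textnormal{for all }\alpha\in[0,1].
\]
Equality holds if, in addition, $\mu_i=\mu_j$ for every $\{i,j\}\in\cQ$.
\end{theorem}

In particular, when $K=2$, $P^*$ is exactly uniform under $H_0'$ for every $\Sigma$. The theorem also holds, with the same proof, if only pairs inside $C_k$ or $C_{k'}$ are declared eligible. That variant is exactly uniform under $H_0'$ for every $K$.

The intuition is that, with $B+W$ fixed, the unknown parameters enter the distribution of $B$ through a single factor $\exp(\kappa\sqrt W)$. Averaging over the sign of $u$ turns this into $\cosh(\kappa\sqrt W)$, which favors small values of $B$ whatever $\kappa$ may be. The same averaging underlies the monotone likelihood ratio of the noncentral $\chi^2$ family \citep{lr}.

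For the second result we let $n\to\infty$ with $q$, $K$, and $\Sigma$ fixed, and assume:
\begin{itemize}
\item[(M)] All the means lie in a fixed compact set $\cM$, and every open set that meets $\cM$ contains a fraction of $\mu_1,\dots,\mu_n$ that is bounded away from zero for large $n$.
\end{itemize}
For finite $\cM$, this says that there are finitely many true groups, each of size proportional to $n$. We choose $L$ so that
\begin{equation}\label{eqn:L}
\frac{\log L}{\log\log n}\to\infty,\qquad\frac{\log L}{\sqrt{\log n}}\to0 .
\end{equation}
By \emph{k-means} we mean Lloyd's algorithm, run for a fixed number $J$ of iterations and started at $K$ data points whose indices are chosen independently of $X$. The labels $k,k'$ are fixed in advance. For single linkage, the tested clusters may be any function of the partition.

\begin{theorem}\label{thm:oracle}
Assume \eqref{eqn:model}, \textnormal{(M)}, and~\eqref{eqn:L}.
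\begin{itemize}
\item[\textnormal{(a)}] Let $\cM$ be finite. For single linkage, and for k-means with $\Cl$ recording either the final assignments or the assignments at all iterations,
\[
P^*/P_\Sigma\to1\quad\textnormal{in probability.}
\]
\item[\textnormal{(b)}] Let $\cM$ be any compact set. For k-means with $\Cl$ recording the assignments at all iterations, as in \citet{cw}, $P^*-P_\Sigma\to0$ in probability.
\end{itemize}
In both cases, $P^*$ is given by~\eqref{eqn:ours} with probability tending to one.
\end{theorem}

The convergence is with respect to the joint distribution of the data and the auxiliary randomness, and no null hypothesis is assumed. It follows that, for every $\epsilon>0$,
\[
\PP{P^*\leq\alpha}\geq\PP{P_\Sigma\leq\alpha-\epsilon}-o(1).
\]

\subsection{Computing the p-value}

Write $t=(B+W)\cos^2\theta$. The entries of $x_\pm(t)$ are affine in $(\cos\theta,\sin\theta)$. A difference of two squared distances, between rows or averages of rows, is therefore a trigonometric polynomial of degree at most two, and its zeros can be found by solving a quartic.

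For k-means with all assignments recorded, $\cS^*$ is defined by at most $2nKJ$ such inequalities. For single linkage, the output can change only at a zero of one of the $O(n^4)$ differences of squared pairwise distances. In both cases $\cS^*$ is an explicit finite union of intervals, and~\eqref{eqn:ours} is a ratio of sums of incomplete beta integrals.

\section{Comparisons and limits}\label{sec:compare}

\subsection{Comparison with the existing truncated F test}

\citet{yb} ask when $P'$ improves substantially on the conservative plug-in p-value based on
\[
\sall^2=\frac1{(n-1)q}\sum_{i=1}^n\|X_i-\bar X\|_2^2 .
\]
In our asymptotic setting with two clusters, it does not.

\begin{proposition}\label{prop:plugin}
In either case of Theorem~\ref{thm:oracle}, suppose that $K=2$ and $\Sigma=\sigma^2\Id_q$. Then $P'/P_{\sall^2\Id_q}\to1$ in probability.
\end{proposition}

The p-value $P_{\sigma^2\Id_q}$ is nondecreasing in $\sigma$, and
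\[
\sall^2=\sigma^2+\frac1{nq}\sum_{i=1}^n\|\mu_i-\bar\mu\|_2^2+o_P(1).
\]
For example, take two equal groups in the plane whose means are $4\sigma$ apart. For large $n$, $P'$ behaves as though the variance were $3\sigma^2$, while $P^*$ behaves as though it were $\sigma^2$.

\subsection{Other clustering algorithms}

Since Theorem~\ref{thm:valid} covers every algorithm, one might hope for the same generality in Theorem~\ref{thm:oracle}. No method can achieve this, even if validity is required only under $H_0'$.

\begin{proposition}\label{prop:impossible}
There is a sequence of clustering algorithms, with $K=4$, for which the following holds. Let $P_n$ be any p-values that are valid conditionally on the clustering whenever $\mu=0$ and $\Sigma=\sigma^2\Id_q$, for every $\sigma>0$. Then, for $\Sigma=\Id_q$ and some choice of three equally frequent means, $P_n-P_\Sigma$ does not converge to zero in probability.
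\end{proposition}

For algorithms outside Theorem~\ref{thm:oracle}, the event $B\notin\cS^*$ may be common, and $P^*$ then has little power. With isotropic noise there is a simple alternative, because the test of Theorem~\ref{thm:yb} is itself valid under the original null.

\begin{proposition}\label{prop:ybweak}
Let $\Sigma=\sigma^2\Id_q$. Suppose that each set $\{x:\Cl(x)=c\}$ is invariant, up to a null set, under permutations of the rows within $C_k$ and within $C_{k'}$. Then $\PP{P'\leq\alpha\mid\Cl(X)}\leq\alpha$ under $H_0$, for all $\alpha\in[0,1]$.
\end{proposition}

The condition holds when only the partition is recorded, the tested clusters are a function of it, and the algorithm almost surely ignores the order of the observations. This includes average, complete, and Ward linkage.

\section{Discussion}\label{sec:discussion}

We have shown that the null hypothesis of \citet{gao} can be tested in finite samples without knowing the covariance, and that for k-means and single linkage the resulting p-value is asymptotically the oracle p-value. The second conclusion needs a condition on the algorithm, by Proposition~\ref{prop:impossible}. A condition on the means is needed to identify $\Sigma$, since Gaussian variation among the $\mu_i$ cannot be told apart from noise.

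Several questions remain. We do not know whether the oracle can be matched for average, complete, or Ward linkage, or when $q$ grows with $n$. Our results are theoretical, and we report no simulations. The convergence in Theorem~\ref{thm:oracle} rests on Gaussian extremes and may be slow, so it would be useful to find choices of $\cQ$ that use more of the data and less randomization. Lastly, our benchmark is $P_\Sigma$. We make no claim to be more powerful than tests of $H_0'$ that condition on less information, such as the Markov chain test of \citet{cg}.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:valid}}

\begin{lemma}\label{lem:mono}
Let $\nu$ be a probability distribution with a density on an interval, and put $p(t)=\nu([t,\infty))$. If $T$ has distribution proportional to $h\,d\nu$, where $h>0$ is nonincreasing, then $\PP{p(T)\leq\alpha}\leq\alpha$. Equality holds if $h$ is constant.
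\end{lemma}

\begin{proof}
The function $\mathbf{1}\{p\leq\alpha\}$ is nondecreasing and has $\nu$-integral $\alpha$. By Chebyshev's association inequality, $\int\mathbf{1}\{p\leq\alpha\}h\,d\nu\leq\alpha\int h\,d\nu$.
\end{proof}

The claim is trivial for outcomes with fewer than $L$ eligible pairs. Otherwise, fix values $c$ of the clustering and $Q$ of the selected pairs, and let $E\subseteq\R^{n\times q}$ be the set of data that produce them. Now $v$ and $\Pi$ are constants. We regard $B,e,W,u,Z$, and $\cS^*$ as functions of $x\in\R^{n\times q}$, defined almost everywhere, with $c$ in place of $\Cl(X)$.

\paragraph{Change of variables.}
Let $Y=x(\Id_q-ee^\top)$ and $V=\{a\in\textnormal{range}(\Pi):a^\top Y=0\}$. The subspace $V$ depends only on $(e,Y)$, and has dimension $d$ for almost every $x$. Since $x^\top u=\sqrt We$, we have $u\in V$. Every $a\in V$ satisfies $a^\top x=(a^\top xe)e^\top$, so the definition of $u$ gives $a^\top u=a^\top xe/\sqrt W$. Hence $\sqrt Wu$ is the projection of $xe$ onto $V$.

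Split $x$ isometrically into $x^\top v$ and $(\Id_n-vv^\top)x$, and use polar coordinates $(\sqrt B,e)$ for the first part. For fixed $e$, the second part splits isometrically into $Y$ and the vector $(\Id_n-vv^\top)xe$. For fixed $(e,Y)$, this vector splits into $\sqrt Wu\in V$ and an orthogonal remainder $z$, and $Z=Y+ze^\top$. With polar coordinates in $V$, Lebesgue measure becomes
\[
dx=B^{q/2-1}W^{d/2-1}\,dB\,dW\,d\lambda(e,Z,u),
\]
where the measure $\lambda$ is invariant under $u\mapsto-u$.

\paragraph{The density.}
We have $v^\top Z=u^\top Z=0$, and $H_0$ states that $v^\top\mu=0$. By~\eqref{eqn:decomp},
\[
\textnormal{tr}\big[(x-\mu)\Sigma^{-1}(x-\mu)^\top\big]=(B+W)\omega-2\kappa\sqrt W+\textnormal{tr}\big[(Z-\mu)\Sigma^{-1}(Z-\mu)^\top\big],
\]
where $\kappa=u^\top\mu\Sigma^{-1}e$. Writing $s=B+W$, the density of $X$ thus has the form $f(s,e,Z)\exp(\kappa\sqrt W)$.

\paragraph{Averaging over the sign.}
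The entries of $u$ sum to zero over each pair, so the scores depend on $x$ only through $Z$. Hence the set $E_0=\{x\in E:B\in\cS^*\}$ equals $\{Z\in\mathcal{Z},\,B\in\cS^*\}$ for some set $\mathcal{Z}$. The set $\cS^*$ depends only on $(s,e,Z,u)$. Replacing $u$ by $-u$ leaves $\cS^*$ unchanged and changes the sign of $\kappa$. Therefore $\PP{X\in E_0,\,P^*\leq\alpha}$ equals
\[
\int\mathbf{1}\{Z\in\mathcal{Z}\}f(s,e,Z)\int_{\cS^*}\mathbf{1}\{P^*\leq\alpha\}B^{q/2-1}(s-B)^{d/2-1}\cosh\big(\kappa\sqrt{s-B}\big)\,dB\,ds\,d\lambda .
\]
The $\cosh$ factor is nonincreasing in $B$. Applying Lemma~\ref{lem:mono} to the inner integral, whenever $\cS^*$ has positive measure, bounds the expression by $\alpha\,\PP{X\in E_0}$. If the means agree within each selected pair, then $\Pi\mu=0$, so $\kappa=0$ and we have equality. On $E\setminus E_0$, $P^*$ is an independent uniform variable. Adding the two contributions completes the proof.

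\subsection{Proof of Theorem~\ref{thm:oracle}}

We write ``w.h.p.'' for ``with probability tending to one,'' and $c,C$ for positive constants that may change from line to line. Let
\[
H=L^{1/3},\qquad I=\{t>0:|t-B|\leq H\}.
\]
By~\eqref{eqn:L}, $H=n^{o(1)}$, and $H$ eventually exceeds every power of $\log n$.

\subsubsection{The extreme pairs}

The \emph{raw score} of a pair is $\xi^\top(X_i+X_j)/2$. Let $\cQ_0$ be the $L$ pairs, eligible or not, with the highest raw scores, and let $\hat\Sigma_0$ be the estimate based on them. Put
\[
\sigma_\xi^2=\xi^\top\Sigma\xi,\qquad z_n=\sqrt{\log n}\,\Sigma\xi/\sigma_\xi .
\]

\begin{lemma}\label{lem:pairs}
\textnormal{(i)} Fix $A'\geq0$. Among the pairs whose raw score is at least the $L$-th highest minus $A'$, the largest distance from a member to $z_n$ is $o_P(\sqrt{\log n})$.

\textnormal{(ii)} $\hat\Sigma_0-\Sigma=o_P(1)$. If $\cM$ is finite, then $\hat\Sigma_0-\Sigma=O_P(L^{-1/2})$.
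\end{lemma}

\begin{proof}
The support function of $\cM$ is differentiable almost everywhere, so for almost every $\xi$ the function $a\mapsto\xi^\top a$ has a unique maximizer $\mu^*$ on $\cM$. By dominated convergence we may fix such a $\xi$. Given the pairing, the raw scores are independent Gaussians with bounded means and variance $\sigma_\xi^2/2$.

(i) Since $L=n^{o(1)}$, the highest and the $L$-th highest raw scores are both $(1+o_P(1))\sigma_\xi\sqrt{\log n}$. For $\epsilon\in(0,1)$, the expected number of raw scores above $(1-\epsilon)\sigma_\xi\sqrt{\log n}$ is at most $n^{2\epsilon+o(1)}$. A member of a pair equals $\Sigma\xi/\sigma_\xi^2$ times the raw score, plus a Gaussian vector that has bounded mean and covariance and is independent of all raw scores. By a union bound, w.h.p.\ these vectors have norm at most $C\sqrt{\epsilon\log n}$ for all the pairs just counted. Their members are then within $C\sqrt{\epsilon\log n}$ of $z_n$, and $\epsilon$ was arbitrary.

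(ii) Fix $\epsilon>0$, and call a pair \emph{bad} if one of its means is at distance at least $\epsilon$ from $\mu^*$. By compactness there is $\delta>0$ such that bad pairs have expected raw score at most $\xi^\top\mu^*-2\delta$. By (M) and Chebyshev's inequality for the random pairing, w.h.p.\ at least $cn$ pairs have expected raw score at least $\xi^\top\mu^*-\delta$.

Define $s_n$ by $cn\bar\Phi(s_n)=2L$, where $\bar\Phi$ is the standard normal tail function, so that $s_n\sim\sqrt{2\log n}$. W.h.p.\ at least $L$ raw scores exceed $\xi^\top\mu^*-\delta+s_n\sigma_\xi/\sqrt2$. The expected number of bad pairs that do so is at most
\[
n\bar\Phi\big(s_n+\sqrt2\delta/\sigma_\xi\big)\leq(2L/c)\exp\big(-\sqrt2\delta s_n/\sigma_\xi\big),
\]
which tends to zero by~\eqref{eqn:L}. Thus w.h.p.\ $\cQ_0$ has no bad pair.

Differences are independent of midpoints. Given $\cQ_0$, the vectors $(X_i-X_j)/\sqrt2$ for $\{i,j\}\in\cQ_0$ are therefore independent Gaussians with covariance $\Sigma$. We have shown that their means are uniformly $o_P(1)$, and w.h.p.\ exactly zero if $\cM$ is finite. Both claims follow.
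\end{proof}

We record one consequence. Suppose that $\cQ=\cQ_0$ w.h.p. Then $W$ is of order $L$, so $I\subseteq(0,B+W)$. For $\{i,j\}\in\cQ$,
\[
\sqrt Wu_i=\frac{(X_i-X_j)^\top\hat\Sigma^{-1}e}{2\hat\omega}=o_P(\sqrt{\log n}),
\]
uniformly over the pairs. Since $x_\pm(t)-x(t)=(\pm\sqrt{B+W-t}-\sqrt W)ue^\top$, we obtain:
\begin{itemize}
\item[($\star$)] Uniformly over $t\in I$, the matrices $x_\pm(t)$ and $x(t)$ differ only in the rows of $\cQ$, by $o_P(\sqrt{\log n})$ in each such row, and they have the same pair sums.
\end{itemize}

\subsubsection{Reduction to the truncation sets}

For each algorithm we will show that w.h.p.\ $\cQ=\cQ_0$ and:
\begin{itemize}
\item[(S1)] $\cS^*\cap I=\cS\cap I$;
\item[(S2)] neither $\cS$ nor $\cS^*$ has a point below $B-H$;
\item[(S3)] $[B,B+\ell]\subseteq\cS$, where $\ell=n^{-C}$ for some constant $C$.
\end{itemize}
In case (b) we will also show that w.h.p.\ $B\geq\sqrt n$ and $\cS\cap I$ is an interval. We first deduce the theorem from these facts.

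By (S1), $B\in\cS^*$. After normalization, the integrands in $P_\Sigma$, $P_{\hat\Sigma}$, and $P^*$ are $t^{q/2-1}h(t-B)$, where $h(s)$ is, respectively,
\[
\exp(-\omega s/2),\qquad\exp(-\hat\omega s/2),\qquad(1-s/W)_+^{d/2-1}.
\]
W.h.p.\ each $h$ is at least $1/2$ on $[0,\ell]$ and at most $\exp(-cs)$ for $s\geq0$. By (S1) and (S3), each numerator and denominator is at least $c\ell(B+\ell)^{q/2-1}$. For $s\geq\ell$ we have $1\leq(B+s)/(B+\ell)\leq s/\ell$. The relative contribution of $t>B+H$ to each integral is therefore at most
\begin{equation}\label{eqn:tail}
C\ell^{-q/2-1}\int_H^\infty s^{q/2}h(s)\,ds\leq n^{C}\exp(-cH)\to0 .
\end{equation}
With (S1) and (S2), this shows that all the integrals can be restricted to $\cS\cap I$ at the cost of factors $1+o_P(1)$.

Uniformly for $|s|\leq H$,
\[
(d/2-1)\log(1-s/W)=-\hat\omega s/2+O_P(H^2/L),
\]
and $H^2/L\to0$. Hence $P^*/P_{\hat\Sigma}\to1$. If $\cM$ is finite, then $|\hat\omega-\omega|H=O_P(L^{-1/6})$ by Lemma~\ref{lem:pairs}. Thus $P_{\hat\Sigma}/P_\Sigma\to1$, which proves (a).

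In case (b), $t^{q/2-1}$ is constant on $I$ up to a factor $1+o(1)$. Up to $o_P(1)$, then, $P_\Sigma$ and $P_{\hat\Sigma}$ are tail probabilities of exponential distributions with rates $\omega/2$ and $\hat\omega/2$, truncated to the same interval. The truncated density with the larger rate is at most $\max(\omega/\hat\omega,\hat\omega/\omega)$ times the other. Since $\hat\omega/\omega\to1$, their total variation distance tends to zero, which proves (b).

\subsubsection{The case of k-means}

Let $m_l^0$ be the initial centers. At step $j\in[J]$, each point is assigned to the nearest of the centers $m_l^{j-1}$, with ties going to the lowest label. We write $V_l^j$ for the resulting cells, which partition $\R^q$, and $m_l^j$ for the mean of the data in $V_l^j$. A \emph{comparison} is a quantity
\[
g=\|X_i-m_l^{j-1}\|_2^2-\|X_i-m_{l'}^{j-1}\|_2^2,\qquad l\neq l',
\]
and a \emph{bisector} is the hyperplane equidistant from two such centers.

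We use three standard facts, each of which holds w.h.p.
\begin{itemize}
\item[(F1)] $\max_i\|X_i\|_2\leq\log n$, $\sum_i\|X_i\|_2^2\leq Cn$, and every slab of width $w\geq(\log n)/n$ contains at most $Cnw$ data points.
\item[(F2)] Every ball of a given radius centered in a given bounded set contains at least $cn$ data points.
\item[(F3)] For a given ball $\mathbb{B}$, every intersection of $\mathbb{B}$ with at most $2K$ half-spaces that contains no data point has volume at most $C(\log n)/n$.
\end{itemize}
The slab bound follows from Chernoff's inequality and a union bound over $n^{O(1)}$ slabs, and (F2) follows from a finite covering. For (F3), the law of each $X_i$ dominates a fixed multiple of the uniform law on $\mathbb{B}$, so by a coupling the data contain $cn$ independent uniform points of $\mathbb{B}$. Now apply the $\epsilon$-net theorem \citep{hw}: for a class of finite VC dimension, w.h.p.\ an i.i.d.\ sample of size $N$ meets every member of probability at least $C(\log N)/N$.

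\paragraph{Step 1: the run is regular.}
Fix $\eta>0$. There are constants $A,r,\gamma>0$ such that, with probability at least $1-\eta-o(1)$:
\begin{itemize}
\item all centers have norm at most $A$, and centers of the same step are at least $2r$ apart;
\item each $V_l^j$ contains at least $\gamma n$ data points, and contains the ball of radius $r$ about $m_l^j$.
\end{itemize}
Indeed, the initial centers are bounded and separated with probability at least $1-\eta$. If the centers $m_l^{j-1}$ are bounded and separated, then each $V_l^j$ contains a ball of fixed radius about $m_l^{j-1}$, and hence at least $\gamma n$ points by (F2). By Cauchy--Schwarz and (F1), $m_l^j$ is bounded. For a small constant $w$, at most $\gamma n/2$ points lie within $w$ of any one hyperplane, so $m_l^j$ is at distance at least $w/2$ from each hyperplane bounding $V_l^j$. The cells are disjoint, so the new centers are separated. The claim follows after $J$ steps.

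Let $\cG$ be the set of data matrices with these properties and (F1). The constants below may depend on $\eta$. Our conclusions will not, so letting $\eta\to0$ shows that they hold w.h.p. On $\cG$, $B$ is of order $n$ and $\max_i|v_i|\leq C/\sqrt n$. Each row of $x(t)-X$ therefore has norm at most $C|t-B|/n$.

\paragraph{Step 2: the run is stable.}
Let $x\in\cG$. Suppose that $x'$ differs from $x$ by at most $CH/n$ in every row, except possibly in one row $i_0$ that is not an initial center and has $\|x'_{i_0}\|_2\leq\log n$. We claim that, for large $n$, the centers of the two runs differ by at most $H^2/n$, and their assignments differ only at $i_0$ and at the $O(H^2)$ rows of $x$ within $H^2/n$ of a bisector of the run on $x$.

Suppose the centers at one step differ by at most $\delta\geq CH/n$. The comparisons for rows other than $i_0$ then change by at most $C\delta\log n$, so such a row can be reassigned only if it is within $C\delta\log n$ of a bisector. By (F1) there are at most $Cn\delta\log n$ of these rows, and so the next centers differ by at most $C\delta\log^2n$. The claim follows because $H$ exceeds every power of $\log n$.

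\paragraph{Step 3: $\cQ=\cQ_0$ and (S1).}
The run on $X$ has at most $JK^2$ bisectors. They pass within $A$ of the origin and are independent of $\xi$. Outside a further event of probability $\eta$, they are all at distance at least $2c\sqrt{\log n}$ from $z_n$, for some $c>0$ and all large $n$. Let $\cO$ be the ball of radius $c\sqrt{\log n}$ about $z_n$. At each step it lies within one cell.

By Lemma~\ref{lem:pairs}(i) with $A'=5A$, w.h.p.\ all pairs whose raw score is at least the $L$-th highest minus $5A$ lie in $\cO$. These pairs are eligible, and their scores differ from their raw scores by a common amount. Each row of $X-X^\circ$ has norm at most $2A$, so no other pair can enter the top $L$. Hence $\cQ=\cQ_0$.

Let $t\in I$. By Step 2, the centers of the run on $x(t)$ are within $o(1)$ of those for $X$, so its bisectors also miss $\cO$. By ($\star$), the selected rows of $x(t)$ and of $x_\pm(t)$ lie in $\cO$. They are not initial centers, so the three runs start at the same centers. If the centers agree at one step, the assignments agree: the unselected rows are identical, and all selected rows go to the cell containing $\cO$. The next centers then agree because the pair sums do. The three runs thus coincide, which proves (S1).

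\paragraph{Step 4: (S2).}
Drop the superscript $J$ from the final cells and centers, and write $m_k-m_{k'}=De$. Suppose that $t<B$ belongs to $\cS$ or $\cS^*$. In both $x(t)$ and $x_+(t)$, the unselected rows of $C_k$ are shifted by $-\rho e$, those of $C_{k'}$ by $\rho'e$, and the other unselected rows are unmoved. Here $\rho+\rho'=D(1-\sqrt{t/B})<D$, and
\begin{equation}\label{eqn:rho}
\min(\rho,\rho')\geq\gamma(\rho+\rho')\geq\gamma D\,\frac{B-t}{2B}.
\end{equation}
Let $\varphi:\R^q\to\R^q$ apply these translations on $V_k$ and $V_{k'}$, and be the identity elsewhere.

One of $x(t)$ and $x_+(t)$ has the same final assignments as $X$. Let $V_l'$ be its final cells. Let $\mathbb{B}$ be the ball of radius $A+r$ about the origin, which contains no selected row. For $l\neq l'$, the set $\mathbb{B}\cap V_l\cap\varphi^{-1}(V'_{l'})$ contains no data point. By (F3), the union $N$ of these sets has volume $O((\log n)/n)$. Since the $V_l'$ are disjoint, $\varphi$ is injective on $\mathbb{B}\setminus N$.

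For $w\perp e$ with $\|w\|_2\leq r/2$, identify the segment from $m_{k'}+w-re/2$ to $m_k+w+re/2$ with $[0,D+r]$. Up to endpoints, it meets $V_{k'}$ in $[0,a]$ and $V_k$ in $[b,D+r]$, where $r\leq a\leq b\leq D$ by Step 1. The images of its three pieces under $\varphi$ are
\[
[\rho',a+\rho'],\qquad[a,b],\qquad[b-\rho,D+r-\rho].
\]
Two of these overlap in length at least $s=\min(\rho,\rho',r)$. If $a+\rho'\leq b$, the first two do, and if $b-\rho\geq a$, the last two do. Otherwise the first and third overlap in length
\[
\min\{a,\ D+r-b,\ a+\rho'-b+\rho,\ D+r-\rho-\rho'\}\geq s .
\]
Injectivity forces $N$ to meet each such segment in length at least $s$, so $N$ has volume at least $cs$. Thus $s=O((\log n)/n)$. By~\eqref{eqn:rho}, $B-t=O(\log n)$, which is less than $H$ for large $n$.

\paragraph{Step 5: no comparison is nearly tied.}
We show that, on $\cG$ and outside an event of vanishing probability, every comparison satisfies $|g|>n^{-3/2}$. The step-one comparisons of the initial centers themselves are nonconstant polynomials in $K$ Gaussian rows with bounded means. They are bounded away from zero in probability, and we set them aside.

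Fix a row $i$ and a coordinate $a$, and condition on all entries of $X$ except $y=X_{ia}$. The conditional density of $y$ is bounded. Let $\Gamma\subseteq[-\log n,\log n]$ be the set of $y$ for which $X\in\cG$. If $i$ is not an initial center, treat $\Gamma$ as one piece. Otherwise, cut it into $O(n\log n)$ pieces of diameter at most $1/n$.

By Step 2, within a piece only a fixed set of $O(H^2)$ rows can change assignment. While the earlier assignments are constant, the comparisons at the next step are polynomials of degree at most two in $y$. By induction over the steps, each piece splits into $O(H^{2J})=n^{o(1)}$ parts on which all assignments are constant. On each part, a comparison for row $i$ is a polynomial of degree at most two with derivative
\[
g'(y)=2(m_{l'}^{j-1}-m_l^{j-1})_a+O((\log n)/n).
\]
For such a polynomial, the set where $|g|\leq n^{-3/2}$ and $|g'|\geq r/\sqrt q$ has length $O(n^{-3/2})$. Since the centers are $2r$ apart, every comparison has $|g'|\geq r/\sqrt q$ for some coordinate $a$. There are $O(n\log n)$ pieces in total over all rows and coordinates. A union bound gives a failure probability of at most $n^{1+o(1)}n^{-3/2}\to0$.

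\paragraph{Step 6: (S3) and the interval property.}
The run on $x(t)$ repeats all the assignments for $X$ exactly when each comparison between a row's assigned center and another center keeps its sign. Here the centers are computed using the assignments for $X$, and zeros are resolved by the tie rule. For $0\leq t-B\leq1/n$, the comparisons change by $O(n^{-2}\log n)$, so Step 5 gives (S3). If only the final assignments are recorded, $\cS$ is larger and (S3) still holds.

Each comparison is a polynomial of degree at most two in $\sqrt t-\sqrt B$, with quadratic coefficient $O(1/n)$. On $I$ we have $|\sqrt t-\sqrt B|=O(H/\sqrt n)$. Two zeros in this range, counted with multiplicity, would make its value at $t=B$ of size $O(H^2/n^2)$, contradicting Step 5. Each required inequality therefore holds on a subinterval of $I$ containing $B$. When all assignments are recorded, $\cS\cap I$ is the intersection of these intervals.

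\subsubsection{The case of single linkage}

Here $\cM$ is finite. For a partition into $K$ clusters, let $\ell_{\rm in}$ be the smallest step length with which every cluster is connected, and let $\ell_{\rm out}$ be the smallest distance between points of different clusters. Single linkage returns the partition with $\ell_{\rm in}<\ell_{\rm out}$. Such a partition is unique and exists almost surely; if there is none, we regard the algorithm as having failed. All statements below hold w.h.p.

\paragraph{Step 1: a dense core.}
Put $\epsilon=(\log n)^{-2}$ and
\[
\cR=\bigcup_{a\in\cM}\big\{y:(y-a)^\top\Sigma^{-1}(y-a)\leq2\log n-(4q+6)\log\log n\big\}.
\]
Each $X_i$ falls outside $\cR$ with probability at most $(\log n)^C/n$. Hence at most $(\log n)^C$ points lie outside $\cR$, and no pair has both members outside.

Let $\cO$ be the ball of radius $c\sqrt{\log n}$ about $z_n$. Since $z_n^\top\Sigma^{-1}z_n=\log n$, we can choose $c$ so that the quadratic forms above are at most $\frac32\log n$ on the concentric ball of twice the radius. By Lemma~\ref{lem:pairs}, the rows of $\cQ_0$ lie in $\cO$.

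A ball of radius $\epsilon/2$ centered in $\cR$ contains at least $c\log^3n$ points in expectation. If it is centered in the doubled ball, this number is at least $n^{1/4-o(1)}$, which is much larger than $L$. By Chernoff's inequality over an $\epsilon/2$-net, every point of $\cR$ is within $\epsilon$ of a data point outside $\cQ_0$. Define the \emph{core} to be the set of data points outside $\cQ_0$ that are within $\epsilon$ of $\cR$. Since $\cR$ is connected, the core is connected by steps of length at most $3\epsilon$.

\paragraph{Step 2: $\cQ=\cQ_0$ and (S2).}
Choose $\theta$ so that the expected number of $i$ with $X_{i1}>\theta$ is $\log\log n$. Then at least $K+1$ points exceed $\theta$. By Mills' ratio, the sum of the densities of the $X_{i1}$ is at most $C\sqrt{\log n}\log\log n$ on $[\theta,\infty)$. The probability that two exceedances are within $3\epsilon$ of each other is thus $O(\epsilon\sqrt{\log n}(\log\log n)^2)=o(1)$.

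It follows that the data have at least $K+1$ components at step length $3\epsilon$, so $\ell_{\rm out}>\ell_{\rm in}>3\epsilon$. One cluster therefore contains the core and all data points in $\cR$. It contains $\cQ_0$ and every eligible pair, and $X-X^\circ$ is constant on its rows. Hence $\cQ=\cQ_0$. Every other cluster has at most $(\log n)^C$ points, and $\max_i\|X_i\|_2\leq\log n$. So $B\leq(\log n)^C\leq H$, and (S2) is automatic.

\paragraph{Step 3: (S1).}
Let $t\in I$, and translate $x(t)$ and $x_\pm(t)$ so that the core is in its original position. By ($\star$), the selected rows of all three data sets lie in $\cO$.

For any $p\in\cO$ and $y\in\R^q$, some core point is within $\max(\|y-p\|_2,3\epsilon)$ of $y$. To find it, move from $p$ toward $y$ by $\min(\|y-p\|_2,2\epsilon)$ and take a core point within $\epsilon$. So any link from an unselected row to a selected row can be replaced by a link to the core that is no longer, or is of length at most $3\epsilon$. Also, each selected row is within $\epsilon$ of the core.

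For the observed partition, deleting the selected rows consequently changes neither $\max(\ell_{\rm in},3\epsilon)$ nor $\max(\ell_{\rm out},3\epsilon)$. The three data sets coincide after this deletion. Moreover, $\ell_{\rm in}>3\epsilon$ for $x(t)$, whose clusters are translates of those of $X$. Thus $\ell_{\rm in}<\ell_{\rm out}$ holds for all three data sets or for none, which is (S1).

\paragraph{Step 4: (S3).}
The difference of two distinct squared pairwise distances is a monic quadratic in some entry of $X$. It has absolute value at most $n^{-10}$ with probability $O(n^{-5})$. By a union bound, all $O(n^4)$ such differences exceed $n^{-10}$ in absolute value. For $0\leq t-B\leq n^{-22}$, the rows of $x(t)$ are within $n^{-11}$ of those of $X$. The order of the distances, and hence the clustering, is unchanged. This completes the proof of Theorem~\ref{thm:oracle}.

\subsection{Proof of Proposition~\ref{prop:plugin}}

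Both algorithms are invariant to changes of location and scale. For such algorithms and $K=2$, \citet[Proposition 1]{yb} show that a value $r$ lies in their truncation set if and only if $t=rW'/(n-2)$ lies in $\cS$. Put $N=(n-1)q$, so that $B+W'=N\sall^2$. Changing variables in the F density shows that $P'$ has the form~\eqref{eqn:oracle} with integrand $t^{q/2-1}h(t-B)$, where
\[
h(s)=\left(1+\frac s{N\sall^2}\right)^{-N/2}.
\]
W.h.p.\ $\sall^2$ lies between two positive constants. Then $h(H)^{1/2}\leq\exp(-cH)$ and $\int_0^\infty s^{q/2}h(s)^{1/2}ds\leq C$, so~\eqref{eqn:tail} holds for this $h$. It also holds for $\exp(-s/(2\sall^2))$. By (S2) and (S3), the integrals in both p-values can be restricted to $I$. There, $\log h(s)=-s/(2\sall^2)+O_P(H^2/n)$ uniformly, which proves the claim.

\subsection{Proof of Proposition~\ref{prop:impossible}}

It suffices to consider large $n=3N$. The algorithm always returns the first and second thirds of $[n]$ as the tested clusters. It splits the last third into two clusters according to a one-to-one function of
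\[
T=\min\big\{\lfloor n\|X^\circ\|_F^2\rfloor,\ n^3\big\},
\]
which is possible since $2^{N-1}-1>n^3$.

Let $\Sigma=\Id_q$, and let the means on the three thirds be $\delta$, $-\delta$, and $0$. The clustering depends only on $X^\circ$, so $\cS=(0,\infty)$, and $P_\Sigma\to0$ in probability for every $\delta\neq0$.

Now draw $\delta\sim\mathcal{N}(0,\Id_q)$. Under the resulting mixture, $X^\top v\sim\mathcal{N}(0,(1+2N)\Id_q)$, independently of $X^\circ$, which is standard Gaussian on its subspace. Compare this with the null distribution having $\mu=0$ and $\sigma^2=1+2N$. The ratio of the two densities is proportional to $\exp(-(1-\sigma^{-2})\|X^\circ\|_F^2/2)$. On each event $\{T=j\}$ with $j<n^3$, it varies by a factor of at most $\exp(1/(2n))$. Conditional validity therefore implies that, under the mixture,
\[
\PP{P_n\leq1/2}\leq\tfrac12\exp(1/(2n))+\PP{T=n^3}\to\tfrac12 .
\]
If $P_n\to0$ in probability for every $\delta\neq0$, the left side would tend to one by dominated convergence. Hence $P_n-P_\Sigma$ fails to converge to zero for some $\delta\neq0$.

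\subsection{Proof of Proposition~\ref{prop:ybweak}}

Fix an outcome $c$, and let $G$ be the group of row permutations within $C_k$ and within $C_{k'}$. We may replace $E=\{x:\Cl(x)=c\}$ by the intersection of its images under $G$. By Fubini's theorem, this changes $P'$ only on a null set.

Write
\[
x=\sqrt B\,ve^\top+\sqrt{W'}\,U+Z',
\]
where $\sqrt{W'}U$ is the matrix of deviations from the cluster means in $C_k\cup C_{k'}$, with $\|U\|_F=1$, and $Z'$ is the orthogonal remainder. In these coordinates, under $H_0$, the distribution of $X$ has the form
\[
f(B+W',Z')\exp\big(\sqrt{W'}\langle U,\mu\rangle/\sigma^2\big)\,B^{q/2-1}(W')^{(m-2)q/2-1}\,dB\,dW'\,de\,dU\,dZ',
\]
where $de$ and $dU$ are uniform measures on spheres.

A permutation $\pi\in G$ sends $U$ to $\pi U$, fixes the other coordinates, and preserves $dU$, $E$, and $P'$. In computing $\PP{X\in E,\,P'\leq\alpha}$ and $\PP{X\in E}$, we may therefore replace the exponential factor by $\psi(\sqrt{W'})$, where
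\[
\psi(y)=\frac1{|G|}\sum_{\pi\in G}\exp\big(y\langle\pi U,\mu\rangle/\sigma^2\big).
\]
The rows of $U$ sum to zero within each tested cluster, so $\sum_{\pi\in G}\pi U=0$ and $\psi'(0)=0$. Since $\psi$ is convex, it is nondecreasing on $[0,\infty)$. With $B+W'$, $e$, $U$, and $Z'$ fixed, the factor $\psi(\sqrt{W'})$ is thus nonincreasing in $B$. The remaining factors give exactly the truncated F distribution that defines $P'$, and Lemma~\ref{lem:mono} completes the proof.

\end{document}
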